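\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\title{Tur\'an numbers of powers of spiders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\newcommand*{\eqdef}{\stackrel{\text{\tiny{def}}}{=}}
\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\E}{\mathbb{E}}
\DeclareMathOperator{\ex}{ex}

\begin{document}
\maketitle

\begin{abstract}
The power $S^t$ of a spider $S$ is made of $t$ copies of $S$ that share their leaves and nothing else. Janzer conjectured that $\ex(n,S^t)=O(n^{1+(s-1)/e(S)})$ for every balanced spider with $s$ legs. We prove this for all spiders with three legs, for all spiders in which at most two legs are shorter than the longest, and for almost all balanced spiders with many legs. For large $t$ these bounds are tight.
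\end{abstract}

\section{Introduction}

For a graph $F$, let $\ex(n,F)$ be the largest number of edges in an $F$-free graph on $n$ vertices. If $F$ is bipartite, even the order of magnitude of this function is seldom known (see the survey \cite{FurediSimonovits}). Many of the known cases are obtained by gluing copies of a tree along their leaves.

A \emph{spider} with legs $k_1\leq\dotsb\leq k_s$ is the tree formed by $s$ paths of these lengths that start at a common \emph{center}. Its \emph{power} $S^t$ is the union of $t$ copies of $S$ that have the same leaves, called the \emph{roots}, and are otherwise disjoint. If all legs have length one, then $S^t=K_{s,t}$. If $s=2$, then $S^t$ is the theta graph $\Theta_{k_1+k_2,t}$. Throughout we write
\[
  k\eqdef k_s,\qquad \nu\eqdef\frac{k_1+\dotsb+k_s}{s-1},
\]
and we call $S$ \emph{balanced} if $\nu\geq k$.

Bukh and Conlon \cite{BukhConlon} proved that $\ex(n,S^t)=\Omega(n^{1+1/\nu})$ if $S$ is balanced and $t$ is large. Their theorem covers all balanced rooted trees, and they conjectured that it is always tight. Janzer \cite{Janzer} singled out the case of spiders.

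\begin{conjecture}[Janzer]\label{conj}
If $S$ is a balanced spider, then $\ex(n,S^t)=O(n^{1+1/\nu})$ for every $t$.
\end{conjecture}

For $k=1$ this is the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}. For $s=2$ it is a theorem of Faudree and Simonovits \cite{FaudreeSimonovits}, which Conlon \cite{Conlon} showed to be tight for large $t$. Conlon, Janzer and Lee \cite{CJL} proved the conjecture for legs $1,k,\dotsc,k$, and Janzer \cite{Janzer} for legs $k,\dotsc,k$. Jiang and Qiu \cite{JiangQiu} extended both results to legs $k_1,k,\dotsc,k$. As far as we know, the conjecture has not been verified for any spider with two legs shorter than $k$. Our first result deals with two such legs, whether or not the spider is balanced.

\begin{theorem}\label{thm:two}
Let $s\geq 3$ and $k_3=\dotsb=k_s$, and put $\mu\eqdef\min(\nu,k_1+k_2)$. Then
\[
  \ex(n,S^t)=O(n^{1+1/\mu})
\]
for every $t$, and $\ex(n,S^t)=\Theta(n^{1+1/\mu})$ for large $t$.
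\end{theorem}

Here $\mu=\nu$ exactly when $S$ is balanced. In particular, the theorem gives the Tur\'an exponent of large powers of every spider with three legs. The lower bound comes from \cite{BukhConlon} in the balanced case. Otherwise it comes from \cite{Conlon}, because $S^t$ contains $\Theta_{k_1+k_2,t}$.

Our second result applies to all balanced spiders. Call $a_i\eqdef k-k_i$ the \emph{deficiency} of the $i$th leg. A spider is balanced if and only if $\sum a_i\leq k$.

\begin{theorem}\label{thm:general}
Let $S$ be balanced and $s\geq 3$. For $k_2<j\leq k$, let $m_j$ be the number of legs shorter than $j$. Put $g_j\eqdef j-2$ for $j<k$, and $g_k\eqdef k-1$. Let $\mu$ be the least of $\nu$ and the ratios
\[
  \frac{k_1+\dotsb+k_{m_j}+g_j}{m_j},\qquad k_2<j\leq k.
\]
Then $\ex(n,S^t)=O(n^{1+1/\mu})$ for every $t$. In particular, Conjecture~\ref{conj} holds for $S$ if
\begin{equation}\label{eq:cond}
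  (q-1)(\nu-k)\geq 1\qquad\text{and}\qquad \sum_{i\,:\,a_i<c}a_i\geq c\quad\text{for all }2\leq c\leq a_2,
\end{equation}
where $q$ is the number of legs of length $k$.
\end{theorem}

For $s>k$ there are $e^{\Theta(\sqrt{k})}$ balanced spiders with $s$ legs and longest leg $k$. The theorem of Jiang and Qiu covers $k$ of them, whereas condition \eqref{eq:cond} covers nearly all.

\begin{theorem}\label{thm:almostall}
Among the balanced spiders with $s>k$ legs and longest leg $k$, the proportion that satisfy Conjecture~\ref{conj} tends to $1$ as $k\to\infty$, uniformly in $s$.
\end{theorem}

We do not prove the whole conjecture. For instance, for legs $4,4,4,6$ it predicts the exponent $7/6$, and Theorem~\ref{thm:general} gives only $6/5$.

Our starting point is the upper bound of Bukh and Tait \cite{BukhTait} for theta graphs. They look at the shortest length at which pairs of vertices are joined by too many paths. Since shorter paths are under control, few of these paths go through any one vertex, and so many of them are disjoint. They then reach the desired length by zigzagging between the last two layers. We use both steps, with the terminology of light and heavy paths from \cite{CJL} and with Janzer's way of lengthening spiders \cite{Janzer}. As explained in \cite{Janzer,JiangQiu}, the obstacle is that such paths cannot replace the legs that are shorter than they are. We get around it in two ways. One is to count spiders with an extra leg, which does not appear in the final embedding. The other is a Ramsey-type lemma that makes the heavy paths recur with period two.

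Section~\ref{sec:two} shows the embedding in the simplest situation, in which there are too many paths of length two. Section~\ref{sec:general} sets up the general argument. We attach the long legs in Section~\ref{sec:long} and embed the short ones in Section~\ref{sec:short}, which completes the proofs of Theorems~\ref{thm:two} and~\ref{thm:general}. The Ramsey-type lemma is proved in Section~\ref{sec:walk}, and Theorem~\ref{thm:almostall} in Section~\ref{sec:count}.\medskip

\textbf{Related work.} The conjecture of Bukh and Conlon was motivated by the rational exponents conjecture, which has recently been proved by means of other rooted graphs (see \cite{AdamczewskiBloom,Rational}). Jiang, Longbrake and Yepremyan \cite{JLY} verify the Bukh--Conlon conjecture for a family of subdivided trees of height two, and list the cases known before.

\section{Case of many paths of length two}\label{sec:two}
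We prove the upper bounds in Theorems~\ref{thm:two} and~\ref{thm:general} together. In view of \cite{KST} we may assume that $k\geq 2$. Fix $S$, $t$ and $\mu$ as in one of the theorems, and note that $\mu>1$. If $k_2=1$, then the legs are $1,1,k,\dotsc,k$; in the setting of Theorem~\ref{thm:general} this follows from $\sum a_i\leq k$.

\begin{lemma}[Jiang and Seiver \cite{JiangSeiver}]\label{lem:regular}
For $0<\varepsilon<1$ there are $\Delta$ and $n_0$ such that the following holds for all $C\geq 1$ and $n\geq n_0$. Every $n$-vertex graph with at least $Cn^{1+\varepsilon}$ edges has a subgraph with $m\geq n^{(\varepsilon-\varepsilon^2)/(2+2\varepsilon)}$ vertices and at least $\frac25Cm^{1+\varepsilon}$ edges whose maximum degree is at most $\Delta$ times its minimum degree.
\end{lemma}

Suppose that the upper bound fails. Passing to bipartite subgraphs and applying the lemma, we obtain a sequence of bipartite $S^t$-free graphs $G$. Each has $n$ vertices and all degrees between $d$ and $\Delta d$, where $\Delta$ is fixed and
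\begin{equation}\label{eq:density}
  d^{\mu}/n\to\infty.
\end{equation}
From now on, asymptotic notation refers to this sequence, and we pass to subsequences freely. Our aim is to find $S^t$ in $G$. The first step is in the spirit of \cite{ConlonLee,CJL}.

\begin{lemma}\label{lem:cherries}
If $G$ has $\Omega(nd^2)$ paths of length two whose ends have $\omega(1)$ common neighbors, then $G$ contains $S^t$.
\end{lemma}
\begin{proof}
Call the ends of such a path \emph{friends}. Some vertex $w$ has $\Omega(d^2)$ pairs of friends in its neighborhood. By convexity, there are disjoint sets $X,Y\subset N(w)$ with $\abs{X}=t+s$ and $\abs{Y}=\Omega(d)$ such that every vertex of $X$ is a friend of every vertex of $Y$. Fix $x\in X$. The graph between $Y$ and $N(x)\setminus\{w\}$ has $O(d)$ vertices and $\omega(d)$ edges. So it has a subgraph $Z$ of minimum degree $\omega(1)$, in which any fixed forest can be embedded greedily.

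Suppose that $k_2\geq 2$. Take $t$ vertices of $X$ as the centers. If $k_1=1$, let $w$ be the first root. For each $k_i\geq 2$, embed in $Z$ a spider with $t$ legs of length $k_i-2$ and with leaves in $Y$ (a single vertex of $Y$ if $k_i=2$). Its center is the $i$th root. Join its leaves to the $t$ centers through unused common neighbors. This gives $S^t$.

Suppose that the legs are $1,1,k,\dotsc,k$. If $k$ is even, the first two roots are $w$ and a vertex $z$ of $Z$ outside $Y$. If $k$ is odd, they are $x$ and a vertex $z$ of $Z$ in $Y$. The centers are $t$ neighbors of $z$ in $Z$, and the other roots are taken from $X\setminus\{x\}$. From each center grow $s-2$ paths of length $k-2$ in $Z$. They end in $Y$, so we can join them to the remaining roots as before.
\end{proof}

\section{General case}\label{sec:general}
\paragraph{Outline.}
If paths of length at most $k$ are never too numerous, we find $S^t$ by counting spiders. Otherwise there is a first length $j$ at which many pairs of vertices are joined by many disjoint paths. We use these paths for the legs of length at least $j$. In Lemma~\ref{lem:cherries} this worked because the centers had a common neighbor $w$. In general it suffices that the centers are joined to a common vertex by suitable paths of length less than $j$. The main task is then to embed the legs shorter than $j$ while keeping the centers tied to one vertex.

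\paragraph{Random trees.}
Copies of trees are always labelled. A tree with $e$ edges has $\Theta(nd^e)$ copies in $G$. A family of copies is \emph{dense} if it has $\Omega(nd^e)$ members. A random copy is \emph{dense} if it takes each value with probability $O(1/nd^e)$.

A random vertex $x$ is \emph{unpredictable} from a random variable $Y$ if
\[
  \Pr[x=\varphi(Y)]=o(1)\quad\text{for every choice of functions }\varphi.
\]
Equivalently, $\E\max_v\Pr[x=v\mid Y]=o(1)$. If $Y$ is a function of a random object $\xi$, to \emph{resample $\xi$ given $Y$} is to replace $\xi$ by a fresh sample from its conditional distribution given $Y$. This does not change the distribution of $\xi$. We use the following facts.
\begin{enumerate}[label=F\arabic*.,ref=F\arabic*]
\item\label{f:cond} Denseness and unpredictability survive when probabilities are multiplied by $O(1)$. In particular, they survive conditioning on an event of probability $\Omega(1)$. A subtree of a dense random tree is dense.
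\item\label{f:outside} In a dense random tree with $e$ edges, a vertex outside a subtree is unpredictable from that subtree. Indeed, at most $n(\Delta d)^{e-1}$ copies agree with a given prediction.
\item\label{f:many} If $x$ is unpredictable from $Y$, then for each fixed $N$, with probability $1-o(1)$, at least $N$ values of $x$ are compatible with $Y$.
\item\label{f:fresh} Suppose that we perform $O(1)$ resamplings. In one of them we resample given $Y$, and the vertex $x$ is unpredictable from $Y$. Then, with probability $1-o(1)$, the new value of $x$ is \emph{fresh}, that is, it differs from all the vertices seen before. This is because it is independent of them given $Y$.
\end{enumerate}
By \ref{f:many} and Lemma~\ref{lem:cherries} we may assume that, on every subsequence,
\begin{equation}\label{eq:nocherry}
\parbox{0.8\textwidth}{no dense random path of length two has its middle vertex unpredictable from its ends.}
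\end{equation}

\paragraph{Light and heavy paths.}
Let $\delta>0$ be a constant that we choose later. We classify paths of length $i\leq k$ by induction on $i$. Edges are light, and $R_1\eqdef1$. A path is \emph{admissible} if all its proper subpaths are light. The \emph{multiplicity} of an admissible path is the number of admissible paths with the same length and the same ends.

Let $f_G(R)nd^i$ be the number of admissible paths of length $i$ and multiplicity at most $R$. Pass to a subsequence on which $f_G(R)$ converges to some $f(R)$ for each integer $R$. The function $f$ is nondecreasing and bounded. So there are a constant $R_i$ and a slowly growing $M_i\to\infty$ such that $f_G(M_i)-f_G(R_i)\leq\delta$ for all large $G$. An admissible path of length $i$ is \emph{light} if its multiplicity is at most $R_i$, \emph{heavy} if its multiplicity exceeds $M_i$, and \emph{intermediate} otherwise.

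Two vertices are joined by at most $R_i$ light paths of length $i$. Hence, as in \cite{BukhTait},
\begin{equation}\label{eq:convolution}
\parbox{0.8\textwidth}{a vertex is interior to at most $\sum_{0<a<i}R_aR_{i-a}=O(1)$ admissible paths of length $i$ with given ends.}
\end{equation}

\paragraph{From many spiders to disjoint spiders.}
A dense random spider is \emph{loose} if each of its non-leaf vertices is unpredictable from the sequence of its leaves. In the next two lemmas the legs need not be ordered by length.

\begin{lemma}\label{lem:loose}
Let $\mathcal P$ be a dense family of paths of the same length. Let $h_1,\dotsc,h_r$, with $r\geq2$, be such that the members of $\mathcal P$ have light initial segments of these lengths, and $d^{h_1+\dotsb+h_r}=\omega(n^{r-1})$. Then, on a subsequence, there is a loose random spider whose legs are initial segments of members of $\mathcal P$, of lengths $1\leq\ell_i\leq h_i$. At most one $\ell_i$ equals $1$.
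\end{lemma}
\begin{proof}
There are $\Omega(n)$ vertices at which, for each $i$, there start $\Omega(d^{h_i})$ initial segments of length $h_i$. Only an $O(1/d)$ fraction of the $r$-tuples of these segments fail to form a spider. So the spiders that they form are a dense family, of size $\omega(n^r)$. Since the legs are light, only $O(1)$ of these spiders have given leaves and a given center. Hence the center of a uniformly chosen one is unpredictable from its leaves.

Let $(\ell_1,\dotsc,\ell_r)$ be a minimal vector of positive integers $\ell_i\leq h_i$ for which some subsequence carries a dense random spider of the required form whose center is unpredictable from its leaves. Suppose that an interior vertex $v$ of a leg is not unpredictable from the leaves. Pass to a subsequence and condition on an event of probability $\Omega(1)$ on which $v$ is a function of the leaves. Then cut that leg at $v$. The new leaves are functions of the old ones, so the center stays unpredictable by \ref{f:cond}. This contradicts minimality, and so the spider is loose. The last claim follows from \eqref{eq:nocherry}.
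\end{proof}

The next lemma is a probabilistic form of the zigzag from \cite{BukhTait,Janzer}.

\begin{lemma}\label{lem:lengthen}
Let $A$ be a loose random spider with legs $\ell_1,\dotsc,\ell_r$. Let $h_i\geq\ell_i$, and suppose that $\ell_i=1<h_i$ for at most one $i$. Fix $N$. With probability $1-o(1)$, there are $N$ spiders with legs $h_1,\dotsc,h_r$ that have the same leaves, are otherwise disjoint, and have the following properties.
\begin{enumerate}[label=(\alph*)]
\item Each of them is obtained by lengthening the legs of a possible value of $A$.
\item If $h_i-\ell_i$ is even, then their $i$th leaf is the $i$th leaf of $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z_i$ be the $i$th leaf of $A$ if $h_i-\ell_i$ is even, and the neighbor of that leaf if it is odd. By the assumption on legs of length one, the $z_i$ are distinct. We use two moves. One resamples the spider given its leaves. The other resamples it given everything but one leaf. By looseness, \ref{f:outside} and \ref{f:fresh}, all vertices produced by either move are fresh with probability $1-o(1)$.

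Start from $A$. For each $i$ with $h_i-\ell_i$ odd, resample the $i$th leaf. The new leaf is joined to $z_i$ by an edge. Next, for each $i$, repeat the following $\lfloor(h_i-\ell_i)/2\rfloor$ times: resample given the leaves, and then resample the $i$th leaf. Each repetition joins the old $i$th leaf to the new one by a path of length two, and keeps the other leaves. Finally, resample given the leaves once more.

The last spider and the paths traced by its leaves form a spider with legs $h_1,\dotsc,h_r$ and leaves $z_1,\dotsc,z_r$. Run the procedure $N$ times from the same $A$. By freshness, the resulting spiders share only their leaves.
\end{proof}

\paragraph{Periodicity.}
Heavy paths may form a small fraction of all paths. We need some control of their relative positions. Let $X_0,X_1,\dotsc$ be the simple random walk started from the stationary distribution.

\begin{lemma}[Proof is in Section~\ref{sec:walk}]\label{lem:ramsey}
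For every $r$ and every even $L\geq0$ there is $c>0$ with the following property. In any graph without isolated vertices, and for any coloring $\chi$ of the walks of length $L$ with $r$ colors,
\[
  \Pr\bigl[\chi(X_0\dotsb X_L)=\chi(X_2\dotsb X_{L+2})\bigr]\geq c.
\]
\end{lemma}

Color each walk of length $2k$ by recording which of its subwalks are light paths and which are heavy paths. The number of colors depends only on $k$, and so does the constant $c$ from the lemma. The walk $X=X_0\dotsb X_{2k+2}$ is a path with probability $1-o(1)$. Each path of length $i$ occurs at a given position with probability at most $1/nd^i$. So $X$ contains an intermediate path with probability at most $4k^2\delta$. Set $\delta\eqdef c/8k^2$.

Condition on the event that $X$ is a path, has no intermediate subpath, and satisfies the equality in Lemma~\ref{lem:ramsey}. Condition further on the most likely color, which we may take to be the same along a subsequence. Then $X$ is a dense random path. Whether a subpath of $X$ is light, heavy or neither depends only on its length and on the parity of its starting position.

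Put $K\eqdef\min(k,k_1+k_2)$. We claim that no subpath of $X$ of length $K$ is light. Otherwise the light paths of length $K$ form a dense family. If $S$ is not balanced, then $K=k_1+k_2=\mu$. This contradicts \eqref{eq:density}, since there are only $O(n^2)$ such paths. If $S$ is balanced, then $K=k$, and $d^{k_1+\dotsb+k_s}=\omega(n^{s-1})$ because $\mu\leq\nu$. Lemmas~\ref{lem:loose} and~\ref{lem:lengthen} then give $S^t$.

Let $j\leq K$ be the least length of a subpath of $X$ that is not light. Such a subpath is admissible and not intermediate, so it is heavy. We obtain the following properties.
\begin{enumerate}[label=P\arabic*.,ref=P\arabic*]
\item\label{p:one} The path $X_a\dotsb X_{a+j}$ is heavy for all $a$ of some parity. If $j=K$, it is heavy for all $a$.
\item\label{p:two} The heavy paths of length $j$ form a dense family. In a dense random heavy path of length $j$, the interior vertices are unpredictable from the ends.
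\end{enumerate}
The second claim in \ref{p:two} follows from \eqref{eq:convolution} for the uniform distribution, and from \ref{f:cond} in general. In particular, $j\geq3$ by \eqref{eq:nocherry}. From now on \emph{heavy} means heavy of length $j$.

\section{Attaching the long legs}\label{sec:long}
Call a leg of $S$ \emph{short} if its length is less than $j$, and \emph{long} otherwise. The \emph{short part} of $S$ consists of the center and the short legs. Let $T$ be the number of vertices of $S^t$.

A heavy path is \emph{flexible} if, for each $0\leq i\leq k$, its ends are joined by $T+2$ internally disjoint paths of length $j+2i$. View a uniformly chosen heavy path as a spider with legs $j-1$ and $1$. By \ref{p:two} and Lemma~\ref{lem:lengthen}, all but $o(nd^j)$ heavy paths are flexible.

Let $\eta>0$ be a constant. For $1\leq g\leq j-1$, a \emph{$g$-stem} is a path of length $g$ that is an initial segment of at least $\eta d^{j-g}$ flexible heavy paths. A heavy path is \emph{good} if all proper initial segments of it and of its reversal are stems. At most $(2j\Delta^j\eta+o(1))nd^j$ heavy paths are not good. Fix $\eta$ so small that a uniformly chosen heavy path is good with probability at least $3/4$, and the same is true for each heavy subpath of $X$. Put
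\[
  \beta\eqdef\eta/\Delta^j,\qquad N\eqdef\lceil 4(T+2)/\beta\rceil.
\]

\begin{definition}
A vertex $u$ is \emph{$(g,0)$-tied} to $w$ if there is a $g$-stem from $u$ to $w$. It is \emph{$(g,1)$-tied} to $w$ if at least $N$ of its neighbors are $(g,0)$-tied to $w$.
\end{definition}

The following lemma develops an argument of Jiang and Qiu \cite{JiangQiu}, in which $w$ is the root of the only short leg.

\begin{lemma}\label{lem:attach}
Let $1\leq g\leq j-1$ and $h\in\{0,1\}$. Suppose that every long leg has length at least $j+h$. If $g=j-1$, suppose also that these lengths have the parity of $j+h$. Suppose that $G$ contains $N$ copies of the short part that share their roots, are otherwise disjoint, and have centers that are $(g,h)$-tied to the same vertex $w$. Then $G$ contains $S^t$.
\end{lemma}
\begin{proof}
We first find many vertices that can be reached from $t$ of the centers, and then use them to build the legs.

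\paragraph{Part 1 (common targets):}
Say that $y$ is a \emph{target} of $u$ if, for every $0\leq i\leq k$ and every set $B$ of at most $T$ vertices, some path of length $j+h+2i$ from $u$ to $y$ has no interior vertex in $B$.

Let $\mathcal W$ be the set of walks of length $j-g$ from $w$. If $x$ is $(g,0)$-tied to $w$, then at least $\beta\abs{\mathcal W}$ of these walks end at a vertex joined to $x$ by a flexible heavy path. For $h=0$ such vertices are targets of $x$.

For $h=1$, apply this to $N$ suitable neighbors $x$ of a center $u$. At least $\beta\abs{\mathcal W}/2$ walks end at a vertex $y$ that is joined by flexible heavy paths to at least $\beta N/2>T+1$ of these neighbors. Such a $y\neq u$ is a target of $u$. Indeed, we may choose one of the neighbors outside $B$, and then a path from it to $y$ that avoids $B\cup\{u\}$.

So, for each of the $N$ centers, at least $(\beta/2-o(1))\abs{\mathcal W}$ walks end at its targets. By convexity there are $t$ centers such that $\Omega(d^{j-g})$ walks in $\mathcal W$ end in the set $Y$ of their common targets. Keep the corresponding $t$ copies of the short part. A vertex is the end of at most $(\Delta d)^{j-g-1}$ walks in $\mathcal W$, so $\abs{Y}=\Omega(d)$.

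If $g\leq j-2$, then outside any set $B$ of at most $T$ vertices there is a vertex with at least $2T$ neighbors in $Y$. Otherwise each walk that ends in $Y$ has its penultimate vertex in $B$, or at a vertex with fewer than $2T$ neighbors in $Y$. There are only $O(d^{j-g-1})$ such walks.

\paragraph{Part 2 (embedding):}
We add the long legs one root at a time. If $k_i$ has the parity of $j+h$, take an unused vertex of $Y$ as the root. Join the $t$ centers to it in turn by paths of length $k_i$ that avoid the vertices used so far. Otherwise $g\leq j-2$ and $k_i-1\geq j+h$. Take as the root an unused vertex with $2T$ neighbors in $Y$. Pick $t$ unused vertices among these neighbors, and join them to the $t$ centers by paths of length $k_i-1$ in the same manner.
\end{proof}

\begin{lemma}[Proof is in Section~\ref{sec:short}]\label{lem:oneshort}
If $j\leq k_2$, then $G$ contains $S^t$.
\end{lemma}

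\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemma~\ref{lem:oneshort} we may assume that $k_2<j\leq k$. Write $m=m_j$. Let $\mathcal P$ be the family of good heavy paths. Their proper initial segments are light. By \eqref{eq:density} and the choice of $\mu$,
\[
  d^{g_j+k_1+\dotsb+k_m}=\omega(n^m).
\]
So Lemma~\ref{lem:loose} applies to the $m+1$ lengths $g_j,k_1,\dotsc,k_m$. It gives a loose spider with legs $\ell_0\leq g_j$ and $\ell_i\leq k_i$. Use Lemma~\ref{lem:lengthen} to lengthen legs $1,\dotsc,m$ to $k_1,\dotsc,k_m$, leaving leg $0$ as it is. We obtain $N$ copies of the short part. Their extra legs are $\ell_0$-stems with a common end, so their centers are $(\ell_0,0)$-tied to that end. If $j<k$, then $\ell_0\leq j-2$. If $j=k$, then all long legs have length $j$. In both cases Lemma~\ref{lem:attach} gives $S^t$.

It remains to check that \eqref{eq:cond} implies $\mu=\nu$. Write $j=k-c+1$, where $1\leq c\leq a_2$. Substituting $k_1+\dotsb+k_s=(s-1)\nu$, we see that $k_1+\dotsb+k_{m_j}+g_j\geq m_j\nu$ is equivalent to
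\[
  (s-m_j-1)(\nu-k)+\sum_{i\,:\,a_i<c}a_i\geq k-g_j.
\]
The right side is $1$ for $c=1$, and $c+1$ for $c\geq2$. Since $s-m_j\geq q$, the inequality follows from \eqref{eq:cond}.
\end{proof}

\section{Embedding one or two short legs}\label{sec:short}
A short leg of length $j-1$ is too long to serve as a stem in Lemma~\ref{lem:attach} if the parities are wrong. To handle it we use two heavy paths with the same ends.

Choose a heavy path $W$ uniformly, and let $W'$ be obtained by resampling it given its ends $x$ and $y$. Condition on both paths being good, which has probability at least $1/2$. Let $w$ be the neighbor of $x$ on $W$, let $p$ be the neighbor of $y$ on $W'$, and let $Q$ be $W'$ without $y$. By \ref{p:two} and \ref{f:cond}, the interior vertices of $W'$ are unpredictable from $W$. The next observation is a version of a counting argument from \cite{CJL,Janzer}.

\begin{lemma}\label{lem:second}
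The vertex $y$ is unpredictable from $(w,Q)$.
\end{lemma}
\begin{proof}
By \eqref{eq:convolution}, each value of $w$ has probability $O(1/M_j)$ given $W'$, before the conditioning on goodness. Hence each value of $(w,W')$ has probability $o(1/nd^j)$. The pair $(w,Q)$ is a path of length $j$, so it takes $O(nd^j)$ values. Any prediction of $y$ is therefore correct with probability $o(1)$.
\end{proof}

We distinguish two alternatives.
\begin{enumerate}[label=(\Roman*),ref=(\Roman*)]
\item\label{alt:one} Every vertex of $W$ other than $x$ and $w$ is unpredictable from $(w,Q)$. Put $v\eqdef w$ and $g\eqdef j-1$.
\item\label{alt:two} Some vertex $v$ of $W$ strictly between $w$ and $y$ is not unpredictable from $(w,Q)$. Pass to a subsequence, and condition on an event of probability $\Omega(1)$ on which $v$ is a function of $(w,Q)$. Let $g\leq j-2$ be the distance from $v$ to $y$ along $W$.
\end{enumerate}
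In both cases $y$ is $(g,0)$-tied to $v$, because $W$ is good. Also, $y$ is unpredictable from $(v,Q)$. So, by \ref{f:many}, the vertex $p$ is $(g,1)$-tied to $v$ with probability $1-o(1)$.

We define two moves on the pair $(W,W')$. Both keep $x$ and $v$, and the freshness claims hold with probability $1-o(1)$ by \ref{f:fresh}.
\begin{itemize}
\item Move A resamples the pair given $(v,Q)$. It keeps $p$ and makes $y$ fresh. Under \ref{alt:one} it makes all of $W$ fresh except $x$ and $w$.
\item Move B resamples the pair given $W$. It keeps $y$ and makes the interior of $W'$ fresh, including $p$.
\end{itemize}
If we alternate the moves, the successive values of $p$ and $y$ trace a path, which we call a \emph{zigzag}. It may have any fixed length, and we may choose the last move. The parity of the length decides whether it starts at the initial $p$ or at the initial $y$. If we run the same sequence of moves $N$ times from the same initial pair, the zigzags share only their starting vertex.

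\begin{proof}[Proof of Lemma~\ref{lem:oneshort}]
There is at most one short leg. We verify the assumptions of Lemma~\ref{lem:attach} with $h=0$ and with stems of length at most $j-2$.

Suppose that there is no short leg, or that $k_1\leq j-2$. Take a random good heavy path, and consider its initial segment of length $1$ or $k_1$ respectively. Resample this segment $N$ times given its last vertex. By \ref{f:outside} and \ref{f:fresh} we get $N$ stems that share only that vertex. Their first vertices are the centers. If there is a short leg, the stems themselves serve as its copies.

Suppose that $k_1=j-1$. Under \ref{alt:one}, apply move A to the initial pair $N$ times. The parts of $W$ from $w$ to $y$ are $N$ paths of length $j-1$ that share only $w$. As $W'$ is good, their ends are all $(1,0)$-tied to $p$. Under \ref{alt:two}, take $N$ zigzags of length $j-1$ whose last move is A. Their ends are $(g,0)$-tied to $v$, and $g\leq j-2$.
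\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Lemma~\ref{lem:oneshort} we may assume that $k_2<j\leq\min(k,k_1+k_2)$. So there are two short legs, and all long legs have length $k$.

\paragraph{Case 1 ($j<k$ and $k_1=k_2=j-1$):}
Suppose that \ref{alt:one} holds and $k\equiv j\pmod 2$. Take $N$ zigzags of length $j-1$ whose last move is A, and use their ends $y$ as the centers. The zigzag is one short leg, and the part of the last $W$ from $y$ to $w$ is the other. The two roots are distinct, since $y\neq w$ and $p$ is unpredictable from $W$. The centers are $(j-1,0)$-tied to $w$, so Lemma~\ref{lem:attach} applies with $h=0$.

Otherwise $g\leq j-2$ or $k\equiv j+1\pmod 2$. Take $N$ zigzags of length $j-1$ whose last move is B, and use their ends $p$ as the centers. The zigzag is one short leg, and the last $Q$, which joins $p$ to $x$, is the other. With probability $1-o(1)$ the centers are $(g,1)$-tied to $v$. As $k\geq j+1$, Lemma~\ref{lem:attach} applies with $h=1$.

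\paragraph{Case 2 ($j=k$ or $k_1\leq j-2$):}
Here we use periodicity. If $j=k$, put $h\eqdef0$. Otherwise choose $h\in\{0,1\}$ so that $j-k_1-h$ is even. Put $g\eqdef k_1+h$. If $j=k$, then $j=K$. If $j<k$, then the shift $j-g$ is even and at least $2$. So, by \ref{p:one}, there is $a\in\{k,k+1\}$ for which both
\[
  X_a\dotsb X_{a+j}\qquad\text{and}\qquad X_{a+g-j}\dotsb X_{a+g}
\]
are heavy. Condition on the second path being good. Then $X_{a+g}\dotsb X_a$ is a $g$-stem. Let $u\eqdef X_{a+k_1}$. If $h=0$, then $u$ is $(g,0)$-tied to $X_a$. If $h=1$, then by \ref{f:outside} and \ref{f:many} it is $(g,1)$-tied to $X_a$ with probability $1-o(1)$, and we condition on this too.

View the first path as a spider with center $u$ and legs $k_1$ and $j-k_1\leq k_2$. It is loose by \ref{p:two}. Lengthen its second leg to $k_2$ by Lemma~\ref{lem:lengthen}. We get $N$ copies of the short part whose centers are $(g,h)$-tied to their common first root. If $j=k$, then the long legs have length $j$ and $h=0$. If $j<k$, then $g\leq j-2$ and $k\geq j+h$. So Lemma~\ref{lem:attach} gives $S^t$.
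\end{proof}

\section{Analysis of the random walk}\label{sec:walk}
The argument is a density version of the usual lower bound on the chromatic number of shift graphs \cite{ErdosHajnal}.

\begin{proof}[Proof of Lemma~\ref{lem:ramsey}]
We use induction on $L$. Given $X_1$, the vertices $X_0$ and $X_2$ are independent and identically distributed. So for $L=0$ the Cauchy--Schwarz inequality gives $c=1/r$.

Let $L\geq2$. Let $c'$ be the constant for $2^r$ colors and length $L-2$, and put $\gamma\eqdef c'/2r$. For a walk $P$ of length $L-2$, extend $P$ by two random steps, and let $\chi'(P)$ be the set of colors that the extension receives with probability at least $\gamma$. By induction,
\[
  \chi'(X_0\dotsb X_{L-2})=\chi'(X_2\dotsb X_L)
\]
with probability at least $c'$. The color $\chi(X_0\dotsb X_L)$ lies outside $\chi'(X_0\dotsb X_{L-2})$ with probability at most $r\gamma=c'/2$. Hence it lies in $\chi'(X_2\dotsb X_L)$ with probability at least $c'/2$. Given any such $X_0\dotsb X_L$, the walk $X_2\dotsb X_{L+2}$ receives this color with probability at least $\gamma$. So we may take $c=\gamma c'/2$.
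\end{proof}

\section{Counting spiders}\label{sec:count}
\begin{proof}[Proof of Theorem~\ref{thm:almostall}]
Since $s>k$, the positive deficiencies of a balanced spider form an arbitrary partition of an integer not exceeding $k$, other than the partition with the single part $k$. Let $\Pi(k)$ be the number of partitions of integers not exceeding $k$. We choose one of them uniformly, and show that \eqref{eq:cond} holds with probability $1-o(1)$ as $k\to\infty$.

Summing the formula of Hardy and Ramanujan \cite{HardyRamanujan} gives $\Pi(k)\sim Ck^{-1/2}e^{\pi\sqrt{2k/3}}$ for a constant $C$. So the ratio $\Pi(k-y)/\Pi(k)$ is $1-o(1)$ uniformly for $y\leq2k^{0.4}$, and is $e^{-\Omega(k^{0.1})}$ for $y\geq k^{0.6}$. The probability that at least $x$ parts equal $a$ is $\Pi(k-ax)/\Pi(k)$. It follows that, with probability $1-o(1)$:
\begin{enumerate}[label=(\roman*)]
\item the sum of the parts is at most $k-2$;
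\item the largest part is at most $k^{0.6}$, and so, by conjugation, is the number of parts;
\item at least $k^{0.4}$ parts equal $1$;
\item the parts not exceeding $k^{0.3}$ have sum at least $k^{0.7}/3$.
\end{enumerate}
For (iv), note that for each $a\leq k^{0.3}$ the parts equal to $a$ have sum at least $k^{0.4}$ with probability $1-o(1)$. By Markov's inequality, with probability $1-o(1)$ this happens for at least half of these $a$.

By (i), $\nu-k=(k-\sum a_i)/(s-1)\geq2/(s-1)$. By (ii), $q-1\geq(s-1)/2$. This gives the first inequality in \eqref{eq:cond}. The second follows from (iii) if $c\leq k^{0.4}$, and from (ii) and (iv) otherwise.
\end{proof}

\end{document}
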